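\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Finite models with the fixed point property]{A short construction of finite models with the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak proved that the weak homotopy type of a connected compact CW-complex always contains a finite space with the fixed point property. We give a short proof which treats all degrees of homology in the same way. It shows more: every connected finite simplicial complex is homotopy equivalent to one in which each simplicial self-map fixes a simplex. Barmak obtained this for complexes with trivial first homology.
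\end{abstract}

\maketitle

A space is said to have the fixed point property when each of its continuous self-maps leaves some point fixed. The purpose of this note is to give a short proof of the following result of Barmak \cite{Bar}.

\begin{theorem}\label{main}
For every connected compact CW-complex $K$ there is a finite $T_0$-space which has the fixed point property and is weak homotopy equivalent to $K$.
\end{theorem}

In the language of posets, the order complexes of finite posets with the fixed point property exhaust the homotopy types of connected compact polyhedra. An early example, with the homotopy type of $S^2$, is due to Baclawski and Bj\"orner \cite[Example 2.4]{BB}.

A simplicial complex has the \textit{fixed simplex property} if each of its simplicial self-maps sends some simplex onto itself. Its poset of faces then has the fixed point property. When $H_1(K)=0$, Barmak constructs such a complex in the homotopy type of $K$ \cite[Theorem 8]{Bar}. He represents homology classes by pseudomanifolds, subdivides these to make them asymmetric, and joins them to $K$ by long mapping cylinders, which he controls through estimates for the norms of chain maps. Degree one requires a second construction, based on a finite model of the circle which comes from Kun \cite{Kun}, and the result is no longer a poset of faces. We prove the statement about complexes for every connected $K$ (Theorem \ref{simplex}). We have not found this extension in the literature.

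The general plan is Barmak's: carry a basis of the homology on small subcomplexes of rapidly increasing sizes, triangulate everything else much more finely, and apply the Lefschetz theorem. Two devices replace the technical part of his proof. The first is to carry each class on two copies of a cycle, glued along a top simplex with opposite orientations. A self-map of this \textit{twisted double} which respects the class has to fix the common simplex. This works in every positive degree, and was suggested by the use of Kun's space in \cite[Lemma 10]{Bar}. The second is to subdivide the whole ambient complex and then put the simplices of the doubles back, each as one large simplex spanned by all the vertices of its subdivision. A self-map of the resulting complex either fixes a simplex or is nilpotent on reduced homology, and in the second case the Lefschetz theorem provides a fixed simplex anyway.

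\medskip

From now on a complex is a finite simplicial complex, and chains and homology have rational coefficients. We use the same letter for a simplicial map and its realization. The \textit{carrier} of $x\in |K|$ is the smallest simplex $\tau$ of $K$ with $x\in|\tau|$. The \textit{open star} of a vertex $w$ consists of the points whose carrier contains $w$, and it is contractible. We write $K^s$ for the $s$-th barycentric subdivision of $K$ and identify $|K^s|$ with $|K|$. Sending each vertex of $K^s$ to a vertex of its carrier gives a simplicial map $K^s\to K$, called an \textit{approximation to the identity}. We will use three standard facts.

\begin{enumerate}
\item[(A)] Two maps into $|K|$ are homotopic, along straight lines, if at every point their values lie in a common closed simplex. In particular an approximation to the identity is homotopic to the identity.

\item[(B)] Given $K$ and $n$, if $s$ is large enough then every connected subcomplex of $K^s$ with at most $n$ vertices lies in the open star of a vertex of $K$. Indeed, its diameter is at most $n$ times the mesh of $K^s$, which is eventually less than a Lebesgue number of the cover by open stars.

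\item[(C)] If $f:K\to K$ is simplicial and $\sum_k(-1)^k\operatorname{tr}(f_*|H_k(K))\neq 0$, then $f(\tau)=\tau$ for some simplex $\tau$. This is the simplicial Lefschetz theorem: the sum can be computed on the chain groups, where a non-zero diagonal entry is a fixed simplex (see \cite[Section 2.C]{Hat}).
\end{enumerate}

The \textit{support} of a $k$-cycle is the subcomplex generated by the $k$-simplices which appear in it. For $k\ge 1$, a non-zero $k$-cycle $z$ with support $M$ is \textit{minimal} if every $k$-cycle of $M$ is a multiple of $z$, that is, if $\dim H_k(M)=1$. In this case $M$ is connected and has at least three $k$-simplices, and the barycentric subdivision of $z$ is minimal too.

\begin{remark}\label{span}
For $k\ge 1$ the minimal $k$-cycles span all the $k$-cycles. If $z\neq 0$ is not minimal, its support contains a cycle $y$ which is not a multiple of $z$. After subtracting a multiple of $z$ from $y$, we may assume that $y$ has fewer simplices than $z$. So does $z-ty$ for a suitable scalar $t$, and induction applies to both summands of $z=(z-ty)+ty$.
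\end{remark}

\begin{definition}
Let $z$ be a minimal $k$-cycle with support $M$, and let $u,v$ be distinct vertices of a $k$-simplex $\sigma\in M$. Let $\theta:M\to\overline{M}$ be the isomorphism onto a copy of $M$ which exchanges $u$ and $v$, fixes the other vertices of $\sigma$, and replaces each vertex outside $\sigma$ by a new one. We call $D=M\cup\overline{M}$ a \textit{twisted double}, with \textit{cycles} $z$ and $\bar z=\theta_*(z)$ and \textit{hinge} $\sigma$.
\end{definition}

The complex $D$ is connected and $k$-dimensional, so $H_k(D)$ is its space of $k$-cycles. Since $M\cap \overline{M}$ consists of $\sigma$ and its faces, the Mayer--Vietoris sequence shows that $z,\bar z$ is a basis of $H_k(D)$. As $\theta$ reverses the orientation of the hinge, the coefficients of $\sigma$ in $z$ and in $\bar z$ are opposite.

\begin{lemma}\label{hinge}
Let $D$ be a twisted double and let $\varphi:D\to K$ and $g:D\to D$ be simplicial maps. If $\varphi_*(z)=\varphi_*(\bar z)$ and $\varphi_*g_*(z)=\varphi_*g_*(\bar z)\neq 0$ in $H_k(K)$, then $g(\sigma)=\sigma$.
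\end{lemma}

\begin{proof}
Let $m\ge 3$ be the number of $k$-simplices of $M$. The cycle $g_*(z)$ is non-zero and involves at most $m$ simplices, whereas $az+b\bar z$ involves at least $2m-2>m$ simplices if $ab\ne 0$. Hence $g_*(z)$ is $az$ or $a\bar z$ for some $a\neq 0$, and $g$ sends the $k$-simplices of $M$ bijectively to those of $M$ or to those of $\overline{M}$. The same argument applies to $\bar z$ and $\overline{M}$. By the hypotheses the scalar is the same, so $g_*(\bar z)$ is also $az$ or $a\bar z$.

Orient $\sigma$, and let $t\neq 0$ be its coefficient in $z$. By the two bijections, $g(\sigma)$ is a $k$-simplex which, with the orientation induced by $g$, has coefficient $t$ in $g_*(z)$ and coefficient $-t$ in $g_*(\bar z)$. These two cycles are therefore different, so one is $az$ and the other is $a\bar z$. Thus $g(\sigma)$ appears in both $z$ and $\bar z$, and the only such simplex is $\sigma$.
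\end{proof}

\begin{lemma}\label{exist}
Let $\alpha\in H_k(K)$ be the class of a minimal cycle and let $n\ge 0$. There are a $k$-dimensional twisted double $D$ and a simplicial map $\varphi:D\to K$ such that
\begin{enumerate}
\item $\varphi_*(z)=\varphi_*(\bar z)=\alpha$;
\item $\varphi g$ is nullhomotopic for every simplicial map $g$ into $D$ whose domain is connected and has at most $n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s$ as in (B), and approximations to the identity $\psi:K^{s+1}\to K^s$ and $\chi:K^s\to K$. Let $z$ be the subdivision in $K^{s+1}$ of the given minimal cycle. Its support $M$ is the barycentric subdivision of a subcomplex of $K^s$. Let $u$ be the barycenter of an edge of that subcomplex, and let $v=\psi(u)$, which is an endpoint of this edge. Then $\{u,v\}$ is an edge of $M$, so it lies in a $k$-simplex $\sigma\in M$. Form the twisted double $D$ with these data.

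Since $\psi(u)=v=\psi(v)$, the maps $\psi|_M$ and $\psi\theta^{-1}$ agree on $\sigma$. Together they define a simplicial map $\widetilde\psi:D\to K^s$ which sends both $z$ and $\bar z$ to $\psi_*(z)$. Put $\varphi=\chi\widetilde\psi$. Then (1) holds because $\chi\psi$ is homotopic to the identity. In (2), the image of $\widetilde\psi g$ is a connected subcomplex of $K^s$ with at most $n$ vertices. It lies in an open star, so $\widetilde\psi g$ is nullhomotopic, and hence so is $\varphi g$.
\end{proof}

\begin{theorem}\label{simplex}
The homotopy type of every connected complex $K$ contains a complex $L$ with the fixed simplex property.
\end{theorem}

\begin{proof}
\textbf{First part: The complex $L$}

By Remark \ref{span}, the reduced homology of $K$ has a basis $\alpha_1,\ldots,\alpha_r$ of classes of minimal cycles, of degrees $1\le k_1\le\dots\le k_r$. Apply Lemma \ref{exist} to $\alpha_1,\ldots,\alpha_r$ in turn, each time with $n$ equal to the total number of vertices of the doubles already built. We obtain twisted doubles $D_i$, with cycles $z_i,\bar z_i$ and hinge $\sigma_i$, and a simplicial map $\varphi$ from their disjoint union $Q$ to $K$. We have $\varphi_*(z_i)=\varphi_*(\bar z_i)=\alpha_i$, and
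\begin{equation}\label{scale}\tag{$*$}
\varphi g \text{ is nullhomotopic for every simplicial map } g:D_i\to D_j \text{ with } i<j.
\end{equation}

Next we form a mapping cylinder $P$ of $\varphi$. Its vertex set is the disjoint union of those of $Q$ and $K$. Its simplices are the non-empty sets $\tau\cup\eta$, where $\tau$ is empty or a simplex of $Q$, $\eta$ is a set of vertices of $K$, and $\varphi(\tau)\cup\eta\in K$. Both $K$ and $Q$ are subcomplexes of $P$, and $Q$ is \textit{full}: a simplex of $P$ with all its vertices in $Q$ belongs to $Q$. The map $\varphi$ extends to a simplicial retraction $\rho:P\to K$. Since $\xi\cup\rho(\xi)\in P$ for every $\xi\in P$, (A) shows that $\rho$ is a homotopy equivalence. In the rest of the proof carriers and open stars are taken in $P$, and $|Q|$ denotes the subspace of $|P|$.

Let $n$ be the number of vertices of $Q$ and take $s\ge 1$ as in (B) for $P$ and $n$. For $\tau\in Q$, let $\Delta(\tau)$ be the set of all the vertices of $P^s$ which lie in $|\tau|$. Define
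\[
L=P^s\cup\{\text{non-empty subsets of }\Delta(\tau)\ :\ \tau\in Q\}.
\]
Since $\tau\subseteq\Delta(\tau)$, the unsubdivided complex $Q$ is a subcomplex of $L$. Note also that a simplex of $L$ with a vertex outside $|Q|$ belongs to $P^s$.

The vertices of $L$ are points of $|P|$, and those of any simplex of $L$ lie in a closed simplex of $P$. Extending linearly we obtain a retraction $\lambda:|L|\to|P|=|P^s|$. It sends each closed simplex $|\Delta(\tau)|$ of $L$ into $|\tau^s|\subseteq|\Delta(\tau)|$, so it is a homotopy equivalence by (A). Thus $\rho\lambda:|L|\to|K|$ is a homotopy equivalence, and on the subcomplex $Q$ of $L$ it coincides with $\varphi$. We use it to identify $H_*(L)$ with $H_*(K)$. Then $\alpha_i$ is represented in $L$ by $z_i$ and also by $\bar z_i$.

\medskip
\textbf{Second part: Self-maps of $L$}

Suppose that a simplicial map $f:L\to L$ fixes no simplex. We will show that for each $i$
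\begin{equation}\label{tri}\tag{$**$}
f_*(\alpha_i)\text{ is a linear combination of }\alpha_1,\ldots,\alpha_{i-1}.
\end{equation}
Then $f_*$ has trace $0$ in every positive degree and trace $1$ in degree zero, which contradicts (C).

Fix $i$. The subcomplex $f(D_i)$ of $L$ is connected and has at most $n$ vertices. If none of them lies in $|Q|$, then $f(D_i)$ is a subcomplex of $P^s$. By (B) it is contained in an open star, so $f_*(\alpha_i)=0$. Assume from now on that some vertex of $f(D_i)$ lies in $|Q|$.

We claim that the carrier of every vertex $x$ of $f(D_i)$ contains a vertex of $Q$. Take a shortest edge-path in $f(D_i)$ from $x$ to a vertex $y\in|Q|$. Each of its edges has an endpoint outside $|Q|$, so the path is a subcomplex of $P^s$. By (B) it lies in the open star of some vertex $w$ of $P$. Thus $w$ belongs to the carrier of $x$ and to the carrier of $y$, and the latter is a simplex of $Q$. This proves the claim.

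For each vertex $v$ of $D_i$ we can therefore choose a vertex $g(v)$ of $Q$ in the carrier of $f(v)$. We take one precaution: \textit{if $f(\Delta(\sigma_i))$ is a simplex of $P^s$, we choose $g$ constant on $\sigma_i$}. This is possible because, for $s\ge 1$, the carriers of the vertices of a simplex of $P^s$ are totally ordered by inclusion.

If $\tau\in D_i$, the vertices of $f(\tau)$ lie in $|\xi|$ for some $\xi\in P$, and then $g(\tau)\subseteq\xi$. As $Q$ is full, $g:D_i\to Q$ is simplicial. Moreover $g$ and $\lambda f$ both send the closed simplex $\tau$ into $|\xi|$, so $g$ is homotopic to $\lambda f|_{D_i}$ in $|P|$ by (A). Composing with $\rho$ we get
\[
f_*(\alpha_i)=\varphi_*g_*(z_i)=\varphi_*g_*(\bar z_i).
\]
Since $D_i$ is connected, $g(D_i)\subseteq D_j$ for some $j$.

If $j>i$, then $f_*(\alpha_i)=0$ by \eqref{scale}.

If $j<i$, then $\dim D_j\le k_i$, so $H_{k_i}(D_j)$ is zero or is spanned by $z_j$ and $\bar z_j$. Hence $f_*(\alpha_i)$ is a multiple of $\alpha_j$.

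Finally let $j=i$, and suppose that $f_*(\alpha_i)\neq 0$. Lemma \ref{hinge} gives $g(\sigma_i)=\sigma_i$. In particular $g$ is not constant on $\sigma_i$, so by our precaution the simplex $f(\Delta(\sigma_i))$ of $L$ does not belong to $P^s$. It is then contained in $\Delta(\tau)$ for some $\tau\in Q$. It follows that $\sigma_i=g(\sigma_i)\subseteq\tau$, and so $\tau=\sigma_i$, because the hinge is a maximal simplex of $Q$. Thus $f$ maps the finite set $\Delta(\sigma_i)$ into itself. A periodic orbit of $f$ in this set is a simplex of $L$ fixed by $f$, contrary to our assumption. Hence $f_*(\alpha_i)=0$, and \eqref{tri} holds in every case.
\end{proof}

It remains to pass to finite spaces. A finite poset is a $T_0$-space whose open sets are the down-sets, and a map between two such spaces is continuous exactly when it preserves the order. Let $\X(L)$ be the set of simplices of a complex $L$, ordered by inclusion. A theorem of McCord \cite{McC} provides a weak homotopy equivalence $|L|\to\X(L)$. The argument below is the one used in \cite[Corollary 9]{Bar}.

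\begin{proof}[Proof of Theorem \ref{main}]
A compact CW-complex is homotopy equivalent to a finite simplicial complex \cite[Theorem 2C.5]{Hat}. By Theorem \ref{simplex}, $K$ is then homotopy equivalent to a complex $L$ with the fixed simplex property, and so it is weak homotopy equivalent to $\X(L)$. Let $F:\X(L)\to\X(L)$ be order preserving. For each vertex $v$ of $L$ pick a vertex $f(v)\in F(\{v\})$. Then $f(\tau)\subseteq F(\tau)$ for all $\tau\in L$, so $f$ is simplicial and there is a simplex $\tau$ with $\tau=f(\tau)\subseteq F(\tau)$. The increasing sequence $\tau\subseteq F(\tau)\subseteq F^2(\tau)\subseteq\cdots$ stabilizes at a fixed point of $F$.
\end{proof}

\end{document}
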